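\documentclass{aastex631}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The r-mode problem for stratified stars in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the r-modes of slowly rotating, stratified stars in general relativity, retaining the metric perturbations and without treating the frame dragging as weak. The Newtonian formulation of Andersson and Gittins, in which buoyancy and the Coriolis force enter at the same order, is extended to a self-adjoint relativistic problem. Two results follow. First, for $l=m$ we identify an axial flow whose mean frequency and spectral width are exactly independent of the stratification, barotropic layers included. This bounds the frequency of any mode that resembles the classical r-mode. At first post-Newtonian order the width is one to two per cent for typical parameters. Second, we consider a fluid that is stratified throughout and spins slowly compared with its buoyancy frequency, $\Omega\ll\mathcal N$. In this case the co-rotation singularity of Kojima's equation becomes a turning point. We derive a regular radial problem for every $l\geq m\geq2$, prove that its solutions satisfy the untruncated equations with relative error $\mathcal O[(\Omega/\mathcal N)^{3/2}]$, and obtain its quantisation rule. The continuous spectrum is replaced by overtones with relative spacing of order $\Omega/\mathcal N$, and the singular solutions of Kojima's equation survive as a phase shift.
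\end{abstract}

\section{Motivation}

The r-modes of a spinning neutron star can be driven unstable by gravitational radiation \citep{A98,FM98}. A search for the resulting signal needs the mode frequency, and this requires a relativistic calculation. For barotropic matter the slow-rotation problem has been formulated and solved numerically \citep{LAF,LFA,Idrisy}, and fully relativistic calculations now reach rapid rotation \citep{GS,TL}. Real neutron stars, however, are stratified by composition gradients \citep{RG}.

For a stratified star, the usual slow-rotation expansion leads to the equation of \citet{Kojima}. It has a continuous spectrum, associated with a singular ``co-rotation'' point in the fluid \citep{BK}, and for many stellar models it has no regular solution \citep{Yoshida,RK}. \citet{KH} showed that higher orders in the rotation bring in higher derivatives. On this basis, \citet{LAW} argued that the singularity is smoothed in a boundary layer, and proposed to identify the r-mode with a particular ``zero-step'' singular solution. Numerical work in the Cowling approximation finds regular modes \citep{YL02,Villain}. The most complete analytic treatment is due to \citet{K22,K24}, who find a discrete spectrum that is non-analytic in the spin. Their analysis uses the Cowling approximation and treats the frame dragging as weak. \citet{K25} note that the latter assumption fails in the deep interior and describe its removal as work in progress.

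\citet[hereafter AG]{AG} took a different route. They pointed out that the buoyancy frequency $\mathcal N$ of a realistic star varies strongly with depth and vanishes in the outer layers (see also \citealt{GA}). For fast spin they proposed to count $\mathcal N$ and $\Omega$ as being of the same order, and derived the corresponding Newtonian equations. They conjectured that the relativistic version would be free of the co-rotation singularity and would give frequencies close to the barotropic ones. For slower spin they suggested that a numerical approach may be the only option.

Our aim is to carry this programme into relativity and extract analytic results from it. Sections~\ref{low} and \ref{form} set up the problem for any stable stratification. Section~\ref{sum} turns the expectation about the frequencies into an inequality that holds for every value of $\mathcal N/\Omega$. Section~\ref{slow} deals with $\Omega\ll\mathcal N$, using neither the Cowling approximation nor weak frame dragging. As in AG, the equations are those of leading order in $\Omega/\Omega_0$ and $\mathcal N/\Omega_0$, where $\Omega_0^2=M/R^3$. All exact statements and error bounds below refer to these equations.

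\section{Low-frequency perturbations of a relativistic star}
\label{low}

We set $G=c=1$ and use coordinates that rotate with the star. To first order in $\Omega$,
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\varphi+\varpi\,dt)^2\ .
\end{equation}
Here $\varpi(r)$ is the angular velocity relative to the local inertial frames. It satisfies \citep{Hartle}
\begin{equation}
\left(r^4e^{-\nu-\lambda}\varpi'\right)'=16\pi r^4e^{\lambda-\nu}(\varepsilon+p)\varpi\ ,\qquad \varpi(\infty)=\Omega\ ,
\label{hartle}
\end{equation}
with $\varepsilon$ the energy density and $p$ the pressure. Hence $\varpi>0$, and $\varpi'>0$ for $r>0$. The fluid occupies $r<r_c$. Either $r_c=R$, or the region $r_c<r<R$ is a rigid crust. It is convenient to define
\begin{equation}
\varrho=(\varepsilon+p)r^2e^{\nu+\lambda}\ ,\qquad a=r^2e^{-2\nu}\ ,\qquad \hat a=e^{2\lambda-2\nu}\ ,\qquad f=a\varpi\ .
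\end{equation}

The background is cold and in chemical equilibrium, with $c_e^2=p'/\varepsilon'$. The perturbations have frozen composition, $\Delta p=c_f^2\Delta\varepsilon$. The redshifted buoyancy frequency is then given by
\begin{equation}
\mathcal N^2=\frac{\nu'^2}{\hat a}\left(\frac1{c_e^2}-\frac1{c_f^2}\right)\ .
\end{equation}
For now we only assume that $\mathcal N^2$ is bounded and non-negative.

We combine the ordering of AG with that used for relativistic inertial modes by \citet{LAF}. If the displacement $\xi^i$ is $\mathcal O(1)$, then
\begin{equation}
[\partial_t,\ \mathcal N,\ v^i,\ \beta_i]=\mathcal O(\Omega)\ ,\qquad [\delta p,\ \delta\varepsilon,\ \delta g_{tt},\ \delta g_{ij}]=\mathcal O(\Omega^2)\ ,
\label{order}
\end{equation}
where $v^i=\partial_t\xi^i$ and $\beta_i=\delta g_{ti}$. Spatial indices are moved with the background spatial metric.

\subsection{The fluid equations}

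Write the four-velocity one-form as $u=e^{\tilde\nu}(-dt+\Pi_idx^i)$. To first order,
\begin{equation}
\Pi_idx^i=f\sin^2\theta\,d\varphi+e^{-2\nu}(v_i+\beta_i)dx^i\ .
\end{equation}
The acceleration is $u^b(\partial_bu_a-\partial_au_b)$, so the Euler equation reads
\begin{equation}
\perp_a^b\left(\partial_b\tilde\nu+\frac{\partial_bp}{\varepsilon+p}\right)+e^{\tilde\nu}u^b(\partial_b\Pi_a-\partial_a\Pi_b)=0\ .
\end{equation}
The first bracket vanishes in equilibrium. With $\Psi=\delta\tilde\nu+\delta p/(\varepsilon+p)$, its perturbation is $\partial_b\Psi$ plus a radial term
\begin{equation}
\frac{\varepsilon'\delta p-p'\delta\varepsilon}{(\varepsilon+p)^2}=\frac{p'\,(\delta p+\xi^rp')}{(\varepsilon+p)^2}\left(\frac1{c_e^2}-\frac1{c_f^2}\right)=\hat a\mathcal N^2\xi^r+\mathcal O(\Omega^4)\ .
\end{equation}
At order $\Omega^2$ we therefore have
\begin{equation}
e^{-2\nu}\partial_t(v_i+\beta_i)+v^k\mathcal C_{ki}+\partial_i\Psi+\hat a\mathcal N^2\xi^r\delta^r_i=0\ ,
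\label{euler}
\end{equation}
where $\mathcal C$ is antisymmetric, with $\mathcal C_{r\theta}=0$, $\mathcal C_{r\varphi}=f'\sin^2\theta$ and $\mathcal C_{\theta\varphi}=2f\sin\theta\cos\theta$.

The background baryon density is proportional to $(\varepsilon+p)e^\nu$ and its perturbation is $\mathcal O(\Omega^2)$. Baryon conservation then gives
\begin{equation}
\partial_r(\varrho\xi^r)+\varrho\nabla_A\xi^A=0\ ,\qquad \varrho\xi^r=0\quad\mbox{at }r=r_c\ ,
\label{cont}
\end{equation}
with $\nabla_A$ the derivative on the unit sphere. The boundary condition is immediate at a rigid crust. At a free surface it is the leading order of $\Delta p=0$.

\subsection{The perturbed metric}

The $\mathcal O(\Omega^2)$ metric perturbations enter \eqref{euler} only through $\Psi$, which is fixed by the constraint \eqref{cont}. We thus only need $\beta_i$. Since $\partial_t\delta g_{ij}=\mathcal O(\Omega^3)$, the momentum constraint reduces to
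\begin{equation}
\mathcal D^k\left[e^{-\nu}\left(\mathcal D_i\beta_k+\mathcal D_k\beta_i-2g_{ik}\mathcal D_n\beta^n\right)\right]=16\pi(\varepsilon+p)e^{-\nu}(v_i+\beta_i)\ ,
\label{mom}
\end{equation}
where $\mathcal D_i$ is the spatial covariant derivative. This equation does not couple different multipoles.

For a polar multipole of degree $j$ we use the Regge--Wheeler gauge, $\beta_A=0$. With $(\nu+\lambda)'=4\pi re^{2\lambda}(\varepsilon+p)$, the radial component of \eqref{mom} becomes $j(j+1)\beta_r=-16\pi r^2(\varepsilon+p)v_r$. That is,
\begin{equation}
v_r+\beta_r=\chi_jv_r\ ,\qquad \chi_j=1-\frac{16\pi r^2(\varepsilon+p)}{j(j+1)}\ .
\end{equation}
The angular component, $-\nabla_A\partial_r(e^{\nu-\lambda}\beta_r)=16\pi(\varepsilon+p)e^{\nu+\lambda}v_A$, then follows from \eqref{cont}. We assume that $\chi_j$ has a positive lower bound for the polar multipoles that occur. For $j\geq3$ this is automatic if $\varepsilon$ is non-increasing and $p\leq\varepsilon$, since $16\pi r^2(\varepsilon+p)\leq24M(r)/r<12$. Only such multipoles occur in the $l=m\geq2$ problem.

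For an axial multipole, let $v^A$ and $\beta^A$ be $U(r)$ and $h(r)$ times the same harmonic. Then
\begin{equation}
\left(r^4e^{-\nu-\lambda}h'\right)'-(j-1)(j+2)r^2e^{\lambda-\nu}h=16\pi\varrho a\,(U+h)\ .
\label{heq}
\end{equation}
Here $U=0$ outside the fluid, while $h$ is regular at the centre and decays at infinity. We write the solution as
\begin{equation}
ah=-\mathcal G_j(\varrho U)\ .
\end{equation}
It follows from \eqref{heq} that $\mathcal G_j$ is a symmetric, positive operator on $L^2(0,r_c)$. The Cowling approximation would set $\mathcal G_j=0$ and $\chi_j=1$.

\section{Setting up the mode problem}
\label{form}

\subsection{The coupled multipole equations}

We take the perturbations to vary as $e^{i\sigma t+im\varphi}$ with $m\geq2$, so that $\sigma$ is the rotating-frame frequency. With $D_j=\sqrt{j(j+1)}$, the normalised polar and axial harmonics on the unit sphere are
\begin{equation}
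\boldsymbol P_j=\frac1{D_j}\left(\partial_\theta Y_j^m,\ \frac{imY_j^m}{\sin\theta}\right)\ ,\qquad
\boldsymbol T_j=\frac1{D_j}\left(\frac{mY_j^m}{\sin\theta},\ i\partial_\theta Y_j^m\right)\ .
\end{equation}
They are interchanged by $J=i\hat{\boldsymbol r}\times$. In a perturbation of definite parity the multipoles $j=m,m+1,\dots$ are alternately axial and polar. We choose the parity in which $j=l$ is axial, and expand
\begin{equation}
(\xi^\theta,\sin\theta\,\xi^\varphi)=\frac1{2f}\Big(\sum_{\rm axial}Z_j\boldsymbol T_j+\sum_{\rm polar}Z_j\boldsymbol P_j\Big)\ ,\qquad
\varrho\xi^r=\sum_{\rm polar}F_jY_j^m\ ,\qquad \Psi=\sigma\sum_{\rm polar}\psi_jY_j^m\ .
\end{equation}

The Coriolis term involves two bounded matrices. The first, $X$, represents $\cos\theta\,J$. The second, $S$, takes a scalar $w$ to the vector $(0,iw\sin\theta)$. With $\mathcal Q_j^2=(j^2-m^2)/(4j^2-1)$, the recurrence relations for $\cos\theta\,Y_j^m$ and $\sin\theta\,\partial_\theta Y_j^m$ give the non-zero entries
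\begin{gather}
X_{jj}=x_j\equiv\frac{m}{j(j+1)}\ ,\qquad X_{j,j+1}=X_{j+1,j}=\frac{\sqrt{j(j+2)}}{j+1}\,\mathcal Q_{j+1}\ ,\\
S_{jj}=\frac m{D_j}\ \ (j\mbox{ polar})\ ,\qquad S_{j,j+1}=\frac{j\mathcal Q_{j+1}}{D_j}\ ,\quad S_{j,j-1}=-\frac{(j+1)\mathcal Q_j}{D_j}\ \ (j\mbox{ axial})\ .
\end{gather}
Let $D\psi$ have entries $D_j\psi_j$ for polar $j$ and zero for axial $j$. Equations \eqref{euler}, \eqref{cont} and \eqref{heq} then become
\begin{align}
(x-X)Z-D\psi-\frac\gamma A\,SF+H&=0\ ,\label{e1}\\
\psi'+\gamma S^TZ+(B-B_0\chi)F&=0\ ,\label{e2}\\
F'-AD^TZ&=0\ ,\label{e3}
\end{align}
with $F(r_c)=0$. The metric term has only axial entries,
\begin{equation}
H_j=-\sigma\,\mathcal G_j(AZ_j)\ ,
\label{e4}
\end{equation}
and the coefficients are
\begin{equation}
x=\frac\sigma{2\varpi}\ ,\qquad A=\frac\varrho{2f}\ ,\qquad\gamma=\frac{f'}{2f}\ ,\qquad B=\frac{\hat a\mathcal N^2}{\sigma\varrho}\ ,\qquad B_0=\frac{\sigma\hat a}\varrho\ .
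\end{equation}
These are the relativistic counterparts of the equations of AG (see Appendix~\ref{lit}). We have not divided by $\mathcal N^2$, so barotropic layers need no special treatment.

\subsection{Energy and time evolution}

To make statements about the infinite system, we cast it as an evolution problem, as is familiar from Newtonian theory \citep{DS}. A state is a pair $\Xi=(v,q)$, where $v$ satisfies \eqref{cont} and $q$ stands for $\mathcal N\xi^r$, so that $\partial_tq=\mathcal Nv^r$. Its energy norm is
\begin{equation}
\|\Xi\|_E^2=\int\varrho\left[e^{-2\nu}\bar v^i(v_i+\beta_i)+\hat a|q|^2\right]\sin\theta\,dr\,d\theta\,d\varphi\ .
\end{equation}
The kinetic term is Hermitian and diagonal in the multipoles. Its polar part is positive because $\chi_j>0$. By \eqref{heq}, an axial multipole contributes
\begin{equation}
\int\varrho a\,\bar U(U+h)\,dr=\int_0^\infty\left\{\varrho a|U+h|^2+\frac{r^2e^{\lambda-\nu}}{16\pi}\left[r^2e^{-2\lambda}|h'|^2+(j-1)(j+2)|h|^2\right]\right\}dr\ .
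\end{equation}
For $j\geq2$ this is bounded above and below by fixed multiples of $\int\varrho a|U|^2dr$.

Now contract \eqref{euler} with any field satisfying \eqref{cont} and integrate with weight $\varrho$. The potential $\Psi$ drops out. The Coriolis term gives a bounded anti-Hermitian form, and so does the buoyancy term when taken together with the equation for $q$. Hence
\begin{equation}
\partial_t\Xi=i\mathsf L\Xi\ ,\qquad\mathsf L=\mathsf C+\mathsf B\ ,
\end{equation}
with $\mathsf C$ and $\mathsf B$ bounded and self-adjoint. The Coriolis operator $\mathsf C$ acts only on $v$ and does not depend on $\mathcal N$. The buoyancy operator $\mathsf B$ maps $v$ to $q$ and $q$ to $v$, and it annihilates any state with $v^r=q=0$. Since the evolution is unitary,
\begin{equation}
\left\|e^{i\mathsf Lt}\Xi-e^{i\sigma t}\Xi\right\|_E\leq|t|\,\|(\mathsf L-\sigma)\Xi\|_E
\label{duh}
\end{equation}
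for real $\sigma$. A state with a small residual therefore oscillates like a normal mode for a correspondingly long time.

\subsection{The origin of the singularity}

Suppose that we suppress all polar motion. The $j=l$ row of \eqref{e1} is then $(x-x_l)Z_l+H_l=0$. Inserting this in \eqref{heq} gives Kojima's equation,
\begin{equation}
\left(r^4e^{-\nu-\lambda}h'\right)'-(l-1)(l+2)r^2e^{\lambda-\nu}h=16\pi\varrho a\,\frac{\sigma_l}{\sigma_l-\sigma}\,h\ ,\qquad\sigma_l(r)=\frac{2m\varpi(r)}{l(l+1)}\ ,
\label{kojima}
\end{equation}
for $r<r_c$. If $\sigma$ lies in the band $\sigma_l(0)<\sigma<\sigma_l(r_c)$, the equation is singular at the co-rotation radius $r_0$, where $\sigma_l(r_0)=\sigma$.

Suppose instead that we keep the first $n$ multipoles, with $X_n$ the corresponding block of $X$. Wherever $x-X_n$ is invertible, \eqref{e1} determines $Z$ and the other equations form a regular system of differential equations. The possible interior singular points are thus given by $\det(x-X_n)=0$, whatever the stratification.

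These points are easy to locate. In the basis $(\boldsymbol P_j+\boldsymbol T_j)/\sqrt2$ of fields with $J=1$, the matrix $X$ represents multiplication by $\cos\theta$. The first basis vector has squared modulus proportional to $(1-\cos\theta)^{m-1}(1+\cos\theta)^{m+1}$. As $X$ is tridiagonal, the determinants are the orthogonal polynomials for this weight, namely the Jacobi polynomials:
\begin{equation}
\det(x-X_n)\propto P_n^{(m-1,m+1)}(x)\ .
\end{equation}
This accounts for cut-off dependent bands of the kind found by \citet{RSK}. For $l=m$, Kojima's singularity is the case $n=1$. Already for $n=2$ the determinant at $r_0$ is $-X_{m,m+1}^2\neq0$. In the full problem $X$ has spectrum $[-1,1]$ and no eigenvalues, and the degeneracy lies on the critical latitudes $\sigma=\pm2\varpi(r)\cos\theta$ rather than on a sphere. In this sense the co-rotation singularity is absent, as AG expected.

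\section{The $l=m$ r-mode for any stratification}
\label{sum}

In Newtonian theory the $l=m$ r-mode is purely axial at leading order, and so does not feel the buoyancy. A relativistic barotrope has no purely axial mode with $m\geq2$ \citep{LAF}. We can nevertheless ask for an axial flow on which the Coriolis force drives no polar motion.

Take the velocity $U(r)\boldsymbol T_m$. The only polar multipole it couples to is $j=m+1$. For a test field with radial flux $F$, the horizontal amplitude is $F'/(\varrho D_{m+1})$, so the Coriolis matrix element is
\begin{equation}
\int\left[\frac{2fX_{m,m+1}}{D_{m+1}}\bar F'+f'S_{m,m+1}\bar F\right]U\,dr
=\frac{m\mathcal Q_{m+1}}{D_m}\int\left[f'U-\frac{2(fU)'}{m+1}\right]\bar F\,dr\ .
\end{equation}
This vanishes for all $F$ precisely when $U$ is a multiple of
\begin{equation}
U_0=f^{(m-1)/2}=\left(r^2e^{-2\nu}\varpi\right)^{(m-1)/2}\ .
\label{U0}
\end{equation}
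In the Newtonian limit this is the classical r-mode. Let $\Xi_0$ be the normalised state with this velocity profile and $q=0$. Then $\mathsf C\Xi_0$ is again an axial flow of degree $m$. Up to the same normalisation, its profile $U_1$ is given by
\begin{equation}
U_1+h_1=\sigma_m(r)\,U_0\ ,
\label{U1}
\end{equation}
where $h_0$ and $h_1$ denote the solutions of \eqref{heq} sourced by $U_0$ and $U_1$.

It follows that $\mathsf B\Xi_0=\mathsf B\mathsf C\Xi_0=0$, so $\mathsf L\Xi_0=\mathsf C\Xi_0$ and $\mathsf L^2\Xi_0=\mathsf C^2\Xi_0$. Moreover, $\mathsf B$ has zero expectation value in $\mathsf C^2\Xi_0$, since that state has $q=0$. We arrive at the sum rules
\begin{equation}
\langle\Xi_0,\mathsf L^k\Xi_0\rangle_E=\langle\Xi_0,\mathsf C^k\Xi_0\rangle_E\ ,\qquad k=1,\dots,5\ .
\label{moments}
\end{equation}
\emph{The first five moments of the frequency spectrum of the flow \eqref{U0} are independent of the stratification.} In particular, the mean frequency $\bar\sigma$ and the width $\Delta\sigma$ follow from the background alone:
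\begin{equation}
\bar\sigma=\frac{\int\varrho a\,\sigma_mU_0^2\,dr}{\int\varrho a\,U_0(U_0+h_0)\,dr}\ ,\qquad
\bar\sigma^2+(\Delta\sigma)^2=\frac{\int\varrho a\,\sigma_mU_0U_1\,dr}{\int\varrho a\,U_0(U_0+h_0)\,dr}\ .
\label{mean}
\end{equation}

The standard variance inequalities now apply. By Chebyshev's inequality, at most a fraction $1/k^2$ of the energy of the flow lies at frequencies further than $k\Delta\sigma$ from $\bar\sigma$. Next, let $\Xi$ be a normalised mode with frequency $\sigma$ and overlap $P=|\langle\Xi,\Xi_0\rangle_E|^2>0$. We have $(\sigma-\bar\sigma)\langle\Xi,\Xi_0\rangle_E=\langle\Xi,(\mathsf L-\bar\sigma)\Xi_0\rangle_E$. The vector $(\mathsf L-\bar\sigma)\Xi_0$ has norm $\Delta\sigma$ and is orthogonal to $\Xi_0$. Therefore
\begin{equation}
|\sigma-\bar\sigma|\leq\Delta\sigma\,\sqrt{\frac{1-P}P}\ .
\label{bound}
\end{equation}
A mode that carries at least half of the flow \eqref{U0} lies within $\Delta\sigma$ of $\bar\sigma$. Two such modes, one in a barotropic star and one in a stratified star with the same background, differ in frequency by at most $2\Delta\sigma$. This is a quantitative form of the conjecture of AG. It holds for any profile $\mathcal N(r)$, however large $\mathcal N/\Omega$ may be.

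To see how restrictive the bound is, we expand in the compactness. To leading order \eqref{heq} gives $h_0=-K_mU_0$ and \eqref{hartle} gives $\varpi=\Omega(1-K_1)$, where (taking $r_c=R$)
\begin{equation}
K_j(r)=\frac{16\pi}{2j+1}\left[\frac1{r^{2j+1}}\int_0^r\varepsilon\,\tilde r^{2j+2}d\tilde r+\int_r^R\varepsilon\,\tilde r\,d\tilde r\right]\ .
\end{equation}
Equation \eqref{U1} becomes $U_1=\sigma_N(1-K_1+K_m)U_0$, with $\sigma_N=2\Omega/(m+1)$. Hence, to first order in $M/R$,
\begin{equation}
\frac{\bar\sigma}{\sigma_N}=1-\langle K_1-K_m\rangle\ ,\qquad
\left(\frac{\Delta\sigma}{\sigma_N}\right)^2=\left\langle(K_1-K_m)^2\right\rangle-\langle K_1-K_m\rangle^2\ ,
\label{pn}
\end{equation}
where the averages have weight $\varepsilon r^{2m+2}dr$.

Let $m=2$ and $\hat r=r/R$. For uniform density we find
\begin{equation}
K_1-K_2=\left(\frac45-\frac{12}{35}\hat r^2\right)\frac MR\ ,\qquad\frac{\bar\sigma}{\sigma_N}=1-\frac8{15}\frac MR\ ,\qquad\frac{\Delta\sigma}{\sigma_N}\approx0.061\,\frac MR\ ,
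\end{equation}
using $\langle\hat r^{2k}\rangle=7/(7+2k)$. For the more realistic profile $\varepsilon\propto1-\hat r^2$ we have $\langle\hat r^{2k}\rangle=63/[(7+2k)(9+2k)]$ and
\begin{equation}
K_1-K_2=\left(1-\frac67\hat r^2+\frac5{21}\hat r^4\right)\frac MR\ ,\qquad\frac{\bar\sigma}{\sigma_N}=1-\frac{80}{143}\frac MR\ ,\qquad\frac{\Delta\sigma}{\sigma_N}\approx0.108\,\frac MR\ .
\end{equation}
For $M/R=0.17$ the widths are 1.0 and 1.8 per cent, compared with a relativistic shift of 9 to 10 per cent. In the Cowling approximation $K_2$ is dropped, and the coefficients $0.061$ and $0.108$ become $0.21$ and $0.33$. The gravitomagnetic field of the flow thus cancels most of the variation of the frame dragging, and omitting it triples the width.

\section{The r-modes of slowly spinning stars}
\label{slow}

The sum rules do not tell us what the individual modes look like. We now address this for $\Omega\ll\mathcal N$, and for any fixed $l\geq m\geq2$. We make three assumptions.

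\begin{enumerate}
\item[(a)] The background is smooth, with $\varepsilon+p>0$, on $0\leq r\leq r_c$. The fluid thus ends at a rigid crust or at a surface of finite density.
\item[(b)] The fluid is stratified throughout. Specifically, $\mathcal N=\Omega\hat{\mathcal N}(r)/s$, where $\hat{\mathcal N}$ is a fixed profile with unit maximum and $\hat{\mathcal N}/r$ is smooth and positive on $[0,r_c]$. The small parameter is $s=\Omega/\mathcal N_{\rm max}$.
\item[(c)] The frequency, in units of $\Omega$, lies in a fixed compact subset of $\sigma_l(0)<\sigma<2\varpi(0)$ that excludes the band edge $\sigma_l(r_c)$.
\end{enumerate}
The upper limit in (c) lies above the whole band if $\varpi(r_c)<3\varpi(0)$.

\subsection{A regular radial problem}

When $s$ is small the radial motion is weak, and the horizontal structure on each sphere is governed by
\begin{equation}
(x-X)\zeta=D\eta\ ,\qquad D^T\zeta=\mu\eta\ ,\qquad|\eta|=1\ .
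\label{hough}
\end{equation}
This is Laplace's tidal equation \citep{LH,LS}, with spin parameter $2\varpi(r)/\sigma$ and eigenvalue $x\mu$. Its use in relativity goes back to \citet{MA}. We need the Rossby branch, which passes through
\begin{equation}
x=x_l\ ,\qquad\mu=0\ ,\qquad\zeta=\zeta_le_l\ ,\qquad\eta=-\zeta_lD^{-1}(X-x_l)e_l\ ,
\label{start}
\end{equation}
where $e_l$ is the $l$th unit vector. Appendix~\ref{err} shows that this branch is real and analytic for $0<x<1$, with
\begin{equation}
\frac{d\mu}{dx}=-|\zeta|^2\ ,\qquad\frac1{\zeta_l^2(x_l)}=\frac{l\mathcal Q_{l+1}^2}{(l+1)^3}+\frac{(l+1)\mathcal Q_l^2}{l^3}\ .
\label{slope}
\end{equation}
Since $x=\sigma/2\varpi(r)$, all these quantities are smooth functions of $r$. With strong frame dragging $x-x_l$ is not small, and $\zeta$ involves many multipoles.

We also need the response of the fluid to the metric term in \eqref{e1}. Define
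\begin{equation}
\hat\zeta=-\frac{e_l}{x-x_l}-\frac{\zeta_l}\mu\,\zeta\ ,\qquad\hat\eta=\frac{D^{-1}(X-x_l)e_l}{x-x_l}-\frac{\zeta_l}\mu\,\eta\ .
\label{hat}
\end{equation}
By \eqref{start} and \eqref{slope}, the poles at $x=x_l$ cancel. These vectors are therefore analytic through the co-rotation point. Direct substitution shows that
\begin{equation}
(x-X)\hat\zeta-D\hat\eta=-e_l\ ,\qquad D^T\hat\zeta=-\zeta_l\eta\ .
\label{hat2}
\end{equation}

From now on $H$ denotes the single amplitude $H_l$. We look for solutions whose leading terms are
\begin{equation}
Z^0=y\,\zeta+H\hat\zeta\ ,\qquad\psi^0=y\,\eta+H\hat\eta\ ,\qquad F^0=-\frac{y'}B\,\eta\ .
\label{lead}
\end{equation}
The leading terms of \eqref{e3}, together with \eqref{e4}, then suggest the radial problem
\begin{align}
\left(\frac{y'}B\right)'+A\mu\,y&=A\zeta_lH\ ,\qquad y(0)=y'(r_c)=0\ ,\label{r1}\\
H&=-\sigma\,\mathcal G_l\left[A\left(\zeta_ly+\hat\zeta_lH\right)\right]\ .\label{r2}
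\end{align}
The second equation is just \eqref{heq} with $h=H/\sigma a$ and $U=Z^0_l/2f$. We thus have a fourth-order system with no singular point in $0<r\leq r_c$. If the derivative term in \eqref{r1} is dropped, then $y=\zeta_lH/\mu$ and we are back at Kojima's equation. If it is kept, the local radial wavenumber is given by
\begin{equation}
k^2=AB\mu=\frac{e^{2\lambda}\mathcal N^2}{2\sigma\varpi r^2}\,\mu\!\left(\frac\sigma{2\varpi}\right)\ .
\label{k}
\end{equation}
This has a simple zero at $r_0$. The co-rotation point is a turning point, with Rossby waves propagating outside it and evanescent inside.

The reduction is justified by the following result, proved in Appendix~\ref{err}.

\medskip
\emph{Under assumptions (a)--(c), and for sufficiently small $s$, every non-trivial solution of \eqref{r1} and \eqref{r2} determines a state $\Xi$ of the untruncated problem, with leading terms \eqref{lead}, such that}
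\begin{equation}
\|(\mathsf L-\sigma)\Xi\|_E\leq C\,\Omega\,s^{3/2}\,\|\Xi\|_E\ .
\label{main}
\end{equation}
\emph{The constant $C$ does not depend on $s$ or on the solution.}

\subsection{Frequencies inside the band}

Let $\sigma$ lie inside the band. Kojima's equation then has a continuous solution, unique up to scale, that is regular at the centre and decays at infinity. Its derivative has a logarithm and a step at $r_0$ \citep{LAW}:
\begin{equation}
h'=c_0\ln|r-r_0|+c_\pm+o(1)\qquad\mbox{as }r\to r_0^\pm\ .
\end{equation}
The two coefficients define a phase, which we choose to be continuous in $\sigma$:
\begin{equation}
\tan\delta(\sigma)=\frac{\pi c_0}{c_+-c_-}\ .
\label{phase}
\end{equation}
This phase depends on the background but not on the stratification. Appendix~\ref{quant} shows that it is well defined and proves the following.

\medskip
\emph{In any compact frequency interval inside the band and allowed by (c), the eigenfrequencies of \eqref{r1} and \eqref{r2} satisfy}
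\begin{equation}
\int_{r_0(\sigma)}^{r_c}k\,dr=\left(n+\frac14\right)\pi+\delta(\sigma)+o(1)\ ,\qquad n\in\mathbb Z\ ,
\label{rule}
\end{equation}
\emph{uniformly as $s\to0$. Conversely, for small $s$, every root in that interval of \eqref{rule} without the error term lies within $o(\Omega s)$ of an eigenfrequency.}
\medskip

By \eqref{slope} and \eqref{k}, the integral is $1/s$ times a function of $\sigma/\Omega$ with strictly negative derivative. Frequencies with neighbouring $n$ are therefore separated by an amount of order $\Omega s=\Omega^2/\mathcal N_{\rm max}$, and they fill the band as $s\to0$. The residual in \eqref{main} is smaller than this spacing by a factor $s^{1/2}$. By \eqref{duh}, each overtone stays coherent for much longer than it takes to tell it apart from its neighbours.

The metric perturbation enters the rule only through $\delta$, which is zero in the Cowling approximation. It shifts each frequency by a finite fraction of the spacing, however small $s$ is. The zero-step solutions of \citet{LAW} have $c_+=c_-$, and so mark the frequencies where $\delta=\pi/2$ modulo $\pi$. This is the usual condition for a resonance. The regular problem does not single these solutions out: every singular solution in the interval is the limit of the metric perturbations of a sequence of overtones.

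The proof also shows that, in units with $\Omega=r_c=1$,
\begin{equation}
|H(r_c)|^2\leq C\,s\,\|\Xi\|_E^2\ .
\label{weak}
\end{equation}
The current multipole moment is proportional to $H(r_c)$. At fixed energy, its square is thus suppressed by a factor $\Omega/\mathcal N_{\rm max}$ for each overtone inside the band.

\subsection{Frequencies above the band}

For some stellar models, Kojima's equation has a regular eigenfunction with $\sigma_K>\sigma_l(r_c)$ \citep{LAF,Yoshida}. Such a mode persists, provided that $\sigma_K<2\varpi(0)$.

To see this, note that $\mu<0$ throughout the fluid for $\sigma$ near $\sigma_K$. The operator $T_s$ on the left of \eqref{r1} is then negative definite, uniformly in $s$. Since $T_sw\to A\mu w$ for smooth $w$ of compact support, $T_s^{-1}\to1/(A\mu)$ strongly. After eliminating $y$, the radial problem has a solution if $1$ is an eigenvalue of
\begin{equation}
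-\sigma\,\mathcal G_l^{1/2}\left[A\zeta_lT_s^{-1}A\zeta_l+A\hat\zeta_l\right]\mathcal G_l^{1/2}\ \longrightarrow\ \mathcal G_l^{1/2}\,\frac{2\varpi\sigma A}{\sigma-\sigma_l}\,\mathcal G_l^{1/2}\ .
\end{equation}
These operators are self-adjoint, and the convergence is in norm because $\mathcal G_l$ is compact. The eigenvalues of the limit decrease strictly with $\sigma$, and one of them passes through $1$ at $\sigma_K$. By continuity, the radial problem has an eigenfrequency that tends to $\sigma_K$, and \eqref{main} applies to it. There is no such solution in the Cowling approximation.

\section{Conclusions and outlook}

We have extended the formulation of AG to general relativity and shown that it has no singular co-rotation sphere. For $l=m$, the sum rules \eqref{moments} give a frequency $\bar\sigma$ and a width $\Delta\sigma$ that no stable stratification can change. Both can be found for a realistic equation of state from two linear radial equations. Through \eqref{bound}, they quantify the uncertainty that the unknown composition introduces into a gravitational-wave search.

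For slow spin, the problem reduces with a controlled error to the regular radial system \eqref{r1}--\eqref{r2}. This establishes the discrete picture of \citet{K22} without the Cowling and weak-dragging approximations, and connects it to Kojima's equation. Regular solutions of that equation persist as global modes, while the singular ones fix the phase in \eqref{rule}.

The results have three limitations. First, \eqref{main} establishes long-lived coherent oscillations, not exact eigenvalues of the untruncated problem. Likewise, \eqref{bound} does not assert that a mode with large overlap exists. Inviscid gravito-inertial waves can develop singular structure \citep{DRV}, so exact modes should not be taken for granted. Second, Section~\ref{slow} does not cover the immediate neighbourhood of the band edges, or a star whose barotropic outer layers are fluid. For such a star we only have the results of Sections~\ref{form} and \ref{sum}. Third, we have left out dissipation, superfluidity and corrections of relative order $\Omega^2/\Omega_0^2$. The natural next step is to evaluate $\bar\sigma$, $\Delta\sigma$ and $\delta$ for realistic stellar models.

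\appendix

\section{The error estimate}
\label{err}

In this appendix and the next we set $\Omega=r_c=1$. We write $\|\cdot\|$ for the $L^2$ norm over the fluid (summed over multipoles), $\|\cdot\|_n$ for the Sobolev norm with $n$ derivatives, and $\|\cdot\|_{-1}$ for the dual of $\|\cdot\|_1$. Constants implied by $\lesssim$ are independent of $s$ and $\sigma$. We have $B=b/s^2$, where $A$ and $b$ are smooth and positive on $[0,1]$. The functions $r\gamma$ and $r^2B_0$ are smooth. We may take $y$ and $H$ to be real.

\subsection{The Rossby branch}

Equation \eqref{hough} describes the kernel of the self-adjoint operator
\begin{equation}
\mathsf M(Z,\psi)=\left((x-X)Z-D\psi,\ \mu\psi-D^TZ\right)
\end{equation}
on square-summable sequences. For $x\neq0$ this operator is Fredholm. Indeed, the axial block is $x$ plus a compact operator, $D^{-1}$ is compact on the polar entries, and the remaining axial-to-polar coupling is triangular. The kernel has dimension at most one. For $\mu\neq0$ it is governed by a three-term recurrence starting at $j=m$, and for $\mu=0$ it requires $x=x_j$ for a single axial $j$. Neither $\zeta$ nor $\eta$ can vanish, as $X$ has no eigenvalues.

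Analytic perturbation theory for a simple isolated eigenvalue \citep{Kato} now gives an analytic branch through \eqref{start}, along which $|\zeta|^2dx+|\eta|^2d\mu=0$. This is the first relation in \eqref{slope}, and the second is the condition $|\eta|=1$ applied to \eqref{start}.

The branch continues until $x\to0$ or $|\mu|\to\infty$. For $\mu\neq0$, $x$ is an eigenvalue of $X+DD^T/\mu$. The non-zero spectrum of this matrix consists of simple isolated eigenvalues, which decrease with $\mu$ and cannot cross. If the branch tended to $x_*>0$ as $\mu\to\infty$, the number of eigenvalues in $(x_*/2,x_*)$ would stay bounded. If it tended to $x_*<1$ as $\mu\to-\infty$, so would the number above $x_*$. Both are impossible, because the matrix converges in the strong resolvent sense to $X$, whose spectrum is $[-1,1]$. The branch therefore covers $0<x<1$.

\subsection{Bounds on the radial solution}

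We first show that $w=\mathcal G_jg$ satisfies, uniformly in $j\geq2$,
\begin{equation}
\|w\|_1\lesssim\|g\|_{-1}\ ,\qquad\|w''\|+\|w'/r\|+\|w/r^2\|\lesssim\|g\|\ .
\label{ell}
\end{equation}
Multiplying \eqref{heq} by $h$ and integrating gives the first bound. It also bounds $\tilde w'$ and $\tilde w/r$ in $L^2(0,\infty)$, where $\tilde w=e^{2\nu}w$. This function satisfies
\begin{equation}
-\left(e^{-\nu-\lambda}\tilde w'\right)'+e^{\lambda-\nu}\left[\frac{j(j+1)}{r^2}-\frac{4M(r)}{r^3}+8\pi(\varepsilon+p)\right]\tilde w=16\pi e^{-2\nu}g\ .
\end{equation}
By density we may assume that $g$ vanishes near the centre. Multiplying by $\tilde w/r^2$ and completing the square, we get
\begin{equation}
\int_0^\infty\left\{e^{-\nu-\lambda}\left(\frac{\tilde w'}r-\frac{\tilde w}{r^2}\right)^2+e^{\lambda-\nu}[j(j+1)-1]\frac{\tilde w^2}{r^4}\right\}dr\lesssim\|g\|\,\|\tilde w/r^2\|+\int_0^\infty\frac{\tilde w^2}{r^2(1+r)^3}dr\ .
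\end{equation}
The last integral is at most a constant times $\|g\|$ times the $L^2(0,\infty)$ norm of $\tilde w/r^2$. Hence $j(j+1)\|\tilde w/r^2\|+\|\tilde w'/r\|\lesssim\|g\|$, and the equation then bounds $\tilde w''$.

Now let $\mathcal Z=\|Z^0\|$. Equations \eqref{r2} and \eqref{ell} bound $H$ in terms of $\mathcal Z$, and \eqref{lead} then gives $\|y\|\lesssim\mathcal Z$. Put $W=1/(r^2+C_0^2s^2)$, so that $s|W'|\leq W/C_0$. Multiplying \eqref{r1} by $W^2y$, we have
\begin{equation}
\int W^2\left(\frac{s^2y'^2}b-A\mu y^2\right)dr=-\int\left(\frac{2s^2WW'yy'}b+A\zeta_lW^2Hy\right)dr\ .
\end{equation}
By (c), $\mu$ is negative near the centre, so $-A\mu W^2\geq C_1W^2-C_2$ with $C_1>0$. For a large fixed $C_0$, the first term on the right can be absorbed on the left. It follows that
\begin{equation}
\|\Sigma\|\lesssim\mathcal Z\ ,\qquad\Sigma\equiv W\left(|y|+s|y'|\right)+\frac{|H|}{r^2}+\frac{|H'|}r+|H''|\ .
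\label{Sigma}
\end{equation}

Finally, consider $I=s^2(y'/b)^2+(A\mu/b)y^2-2(A\zeta_lH/b)y$. By \eqref{r1}, $I'=(A\mu/b)'y^2-2(A\zeta_lH/b)'y$. The integrals of $|I|$ and $|I'|$ are both $\lesssim\mathcal Z^2$, and hence so is $|I(1)|$. Since $y'(1)=0$ and $\mu$ is bounded away from zero at $r=1$,
\begin{equation}
|y(1)|\lesssim\mathcal Z\ .
\label{trace}
\end{equation}

\subsection{Constructing the state}

Let $u=-y'/B$, so that $u'=A(\mu y-\zeta_lH)$. Define $(\tilde\zeta,\tilde\eta)$, orthogonal to $(\zeta,\eta)$, by
\begin{equation}
\mathsf M(\tilde\zeta,\tilde\eta)=\frac1A\left(\gamma S\eta,\ -2\eta'-\gamma S^T\zeta\right)\ .
\label{corr}
\end{equation}
This is solvable because $\eta\cdot\eta'=0$ makes the right-hand side orthogonal to $(\zeta,\eta)$. The solution is $1/r$ times a smooth function. Set $\Gamma=\eta'+\gamma S^T\zeta+A\mu\tilde\eta$ and
\begin{gather}
Z=Z^0+u\tilde\zeta\ ,\qquad\psi=\psi^0+u\tilde\eta\ ,\qquad F=u\eta+F^1\ ,\\
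F^1=-\frac1B\left[y\Gamma+(H\hat\eta)'+H\left(\gamma S^T\hat\zeta-A\zeta_l\tilde\eta\right)\right]\ .
\end{gather}
Insert these in \eqref{e1}--\eqref{e3}, for the moment taking $He_l$ as the metric term. By \eqref{hough}, \eqref{hat2} and \eqref{corr}, the three left-hand sides are exactly
\begin{equation}
R_1=-\frac\gamma ASF^1\ ,\qquad R_2=u\left(\tilde\eta'+\gamma S^T\tilde\zeta\right)-B_0\chi F\ ,\qquad R_3=(F^1)'-u\Gamma\ .
\end{equation}
The terms containing $y'$ cancel in $R_3$. For $r\geq s$ we have $|u|\lesssim sr^2\Sigma$ and $|F^1|\lesssim s^2r\Sigma$, so
\begin{equation}
|R_1|+s|R_2|+|R_3|\lesssim s^2\Sigma\ .
\label{res}
\end{equation}
Four adjustments remain.

\emph{The centre.} Multiply $(Z,\psi,F)$ by a cut-off $\vartheta(r/s)$ that vanishes for $r<s$ and equals one for $r>2s$. For $r<2s$ we have $|H|+|Z^0|\lesssim s^2\Sigma$. For $s<r<2s$ we also have $|\psi|+|F|/s\lesssim s^2\Sigma$. Hence \eqref{res} now holds everywhere.

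\emph{The metric.} The true metric term is \eqref{e4}. Its source differs from that in \eqref{r2} by $A$ times the axial part of
\begin{equation}
(\vartheta-1)Z^0+\vartheta u\tilde\zeta+\frac{u'}A\,\frac{\zeta-\zeta_le_l}\mu\ ,
\end{equation}
where we have used \eqref{hat}. The last quotient is smooth by \eqref{start}. The first term has norm $\lesssim s^2\mathcal Z$. For the other two we use the symmetry of $\mathcal G_j$ and pair them with $w_j=\mathcal G_jg_j$, where $\|g\|=1$. We insert $u=-s^2y'/b$ and integrate by parts, once in the second term and twice in the third. Since $u(1)=y(0)=w(0)=0$ and $|\partial_r\vartheta|\lesssim1/r$, the bounds \eqref{ell} show that both pairings are $\lesssim s^2(\|y\|+|y(1)|)$. The true metric term therefore changes $\|R_1\|$ by $\mathcal O(s^2\mathcal Z)$.

\emph{The outer boundary.} By \eqref{Sigma} and \eqref{trace}, $|F(1)|=|F^1(1)|\lesssim s^2\mathcal Z$. Subtract from $F$ the vector $F(1)$ times a function that rises linearly from zero at $r=1-s$ to one at $r=1$. This changes $R_1$, $sR_2$ and $R_3$ by $\mathcal O(s\mathcal Z)$ on an interval of length $s$, and so by $\mathcal O(s^{3/2}\mathcal Z)$ in norm.

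\emph{Continuity.} Add $D^{-1}R_3/A$ to the polar part of $Z$, so that \eqref{e3} holds exactly. Since $s\gamma\lesssim1$ on the support of $R_3$, we are left with
\begin{equation}
\|R_1\|+s\|R_2\|\lesssim s^{3/2}\mathcal Z\ .
\end{equation}

The resulting displacement satisfies \eqref{cont}. Define $\Xi$ by $v=i\sigma\xi$ and $q=\mathcal N\xi^r-\sigma R_2/(\hat a\mathcal N)$, with $R_2$ summed over its harmonics. The radial Euler equation is then satisfied exactly. The residual in the equation for $q$ has squared energy norm $\sigma^3\int|R_2|^2B^{-1}dr\lesssim s^2\|R_2\|^2$. The residual horizontal force contributes $\lesssim\|R_1\|$ to the norm, because $\varrho/a$ is bounded. Finally, $\|\Xi\|_E\gtrsim\|Z\|=[1+\mathcal O(s)]\mathcal Z$. This proves \eqref{main}.

\section{The quantisation rule}
\label{quant}

We use Langer's transformation together with the Airy and Scorer functions \citep[Chapter~11]{Olver}. The same functions describe how small dispersive terms resolve the Alfv\'en resonance in a plasma \citep{HC}.

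Since $\mu$ has a simple zero at $r_0$, the relation $\tau\tau'^2=Ab\mu$, with $\tau(r_0)=0$, defines a smooth increasing coordinate. Let its range be $[\tau_0,\tau_c]$, and let dots denote $\tau$-derivatives. With $y=(b/\tau')^{1/2}Y$, equation \eqref{r1} becomes
\begin{equation}
s^2\ddot Y+\tau Y=g+s^2\kappa Y\ ,\qquad g=b^{1/2}\tau'^{-3/2}A\zeta_lH\ ,
\label{langer}
\end{equation}
where $\kappa$ is smooth and independent of $s$.

For the moment, drop the condition $y'(1)=0$. Then $y$ is determined by $H$ and $y'(0)$, and \eqref{r2} is a Fredholm equation of index zero for $H$, with one free parameter. A non-trivial solution therefore exists for every $\sigma$. Define
\begin{equation}
g_0=g|_{\tau=0}\ ,\qquad\alpha=\int Y\,d\tau-{\rm PV}\!\int\frac g\tau\,d\tau\ ,
\end{equation}
and normalise the solution so that $|\alpha|+\|H\|_1=1$. (If $H=0$, then \eqref{r2} and \eqref{r1} force $y=0$.)

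\subsection{The solution at the boundary}

The functions
\begin{equation}
\mathcal A=s^{-2/3}{\rm Ai}(-\tau/s^{2/3})\ ,\qquad\mathcal S=-\pi s^{-2/3}{\rm Gi}(-\tau/s^{2/3})
\end{equation}
satisfy $s^2\ddot{\mathcal A}+\tau\mathcal A=0$ and $s^2\ddot{\mathcal S}+\tau\mathcal S=1$. We need the following consequences of the standard expansions of Ai, Gi and their integrals. Both functions have norm $\mathcal O(s^{-1/2})$ and are bounded at $\tau_0$. Up to additive constants, their primitives converge in $L^2$ and at the end points to the unit step and to $\ln|\tau|$. Hence, in the norm $\|\cdot\|_{-1}$, $\mathcal A$ tends to the Dirac distribution $\delta_{\rm D}(\tau)$ and $\mathcal S$ tends to ${\rm PV}(1/\tau)$. At $\tau_c$,
\begin{equation}
\left(\mathcal A,\frac{s\dot{\mathcal A}}{\sqrt\tau}\right)=a_s\left[(\sin\Theta,\cos\Theta)+o(1)\right]\ ,\qquad
\left(\mathcal S,\frac{s\dot{\mathcal S}}{\sqrt\tau}\right)=\pi a_s\left[(-\cos\Theta,\sin\Theta)+o(1)\right]\ ,
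\label{airy}
\end{equation}
where
\begin{equation}
a_s=(\pi s)^{-1/2}\tau_c^{-1/4}\ ,\qquad\Theta=\frac{2\tau_c^{3/2}}{3s}+\frac\pi4=\int_{r_0}^{r_c}k\,dr+\frac\pi4\ .
\end{equation}

Let $Y_c$ be the value of $|Y|+s|\dot Y|$ at $\tau_c$. By \eqref{langer}, the derivative of $s^2\dot Y^2+(\tau-s^2\kappa)Y^2-2gY$ is $(1-s^2\dot\kappa)Y^2-2\dot gY$. Integrating, and using $Y(\tau_0)=0$, we get
\begin{equation}
\|Y\|+s|\dot Y(\tau_0)|\lesssim Y_c+1\ .
\label{Ybound}
\end{equation}
Next multiply \eqref{langer} by $\mathcal A$ and by $\mathcal S$, and integrate. With \eqref{Ybound}, this gives at $\tau_c$
\begin{equation}
s^2(\dot Y\mathcal A-Y\dot{\mathcal A})=g_0+o(1)+\mathcal O(sY_c)\ ,\qquad
s^2(\dot Y\mathcal S-Y\dot{\mathcal S})=-\alpha+o(1)+\mathcal O(sY_c)\ .
\end{equation}
Solving these relations with \eqref{airy}, we find that $Y_c\lesssim s^{-1/2}$ and
\begin{equation}
Y=a_s\left[\alpha\sin\Theta-\pi g_0\cos\Theta+o(1)\right]\ ,\qquad
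\frac{s\dot Y}{\sqrt\tau}=a_s\left[\alpha\cos\Theta+\pi g_0\sin\Theta+o(1)\right]\ .
\label{edge}
\end{equation}

\subsection{The limiting metric perturbation}

It remains to find the ratio of $g_0$ to $\alpha$. Take a test function with $\|w\|_1\leq1$, and let $w_\ell$ be a smoothing of it on the scale $\ell=s^{2/3}$. Then $\|w-w_\ell\|\lesssim\ell$ and $\|w_\ell\|_n\lesssim\ell^{1-n}$ for $n\geq1$. Write $w_\ell=w_\ell(0)+\tau z$. Hardy's inequality gives $\|z\|_n\lesssim\ell^{-n}$. Multiplying \eqref{langer} by $z$, we obtain
\begin{equation}
\int Yw_\ell\,d\tau=\alpha w_\ell(0)+{\rm PV}\!\int\frac{gw_\ell}\tau\,d\tau+s^2\int(\kappa Y-\ddot Y)z\,d\tau\ .
\end{equation}
Integrate the last term by parts twice and use \eqref{Ybound}. The boundary terms are $\mathcal O(s^{1/2})$ and the rest is $\mathcal O(s^{3/2}\ell^{-2})=\mathcal O(s^{1/6})$. Replacing $w_\ell$ by $w$ costs $\mathcal O(\ell s^{-1/2})=\mathcal O(s^{1/6})$ on the left. It costs $o(1)$ on the right, since $w_\ell\to w$ in the H\"older space $C^{1/4}$, uniformly in $w$. Thus
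\begin{equation}
\left\|Y-\alpha\,\delta_{\rm D}(\tau)-{\rm PV}(g/\tau)\right\|_{-1}\to0\ .
\label{weaklim}
\end{equation}

Now take any sequence of solutions with $s\to0$. After passing to a subsequence, $\sigma$ and $\alpha$ converge, and $H$ converges in $C^{1/4}$. By \eqref{weaklim} and \eqref{hat}, $Z^0_l$ converges in $\|\cdot\|_{-1}$ to
\begin{equation}
-{\rm PV}\frac H{x-x_l}+c_*\alpha\,\delta_{\rm D}(r-r_0)\ ,\qquad c_*=\left.\zeta_l\,b^{1/2}\tau'^{-3/2}\right|_{r_0}\neq0\ ,
\end{equation}
and the pole in the first term has residue $c_*g_0$. By \eqref{r2} and \eqref{ell}, $H$ then converges in $\|\cdot\|_1$. The limit is a continuous solution of Kojima's equation. Integrating \eqref{heq} across $r_0$ shows that $(c_0,\,c_+-c_-)$ is a non-zero multiple of $(g_0,\alpha)$. The limit cannot vanish identically, as that would also give $\alpha=0$ and contradict the normalisation.

For $r>r_0$ the equation has the form $(r^4e^{-\nu-\lambda}h')'=Vh$ with $V>0$. The solution that decays at infinity is therefore monotonic and does not vanish at $r_0$. Continuity fixes its amplitude in terms of the solution regular at the centre, which proves uniqueness up to scale. If $c_0=0$, then $h(r_0)=0$, so the outer solution vanishes and $c_+=0$. The inner solution is then the Frobenius solution that vanishes linearly at $r_0$, so $c_-\neq0$. Hence $\delta$ is always well defined.

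We conclude that, uniformly in $\sigma$, the vector $(\alpha,\pi g_0)$ stays away from zero and its direction tends to $\pm(\cos\delta,\sin\delta)$. For small $s$ the solution space must then be one-dimensional, since otherwise it would contain a solution whose vector is orthogonal to this direction. The solution can thus be chosen continuously in $\sigma$.

By \eqref{edge}, the remaining condition $y'(1)=0$ reads $\cos(\Theta-\delta)=o(1)$, which is \eqref{rule}. The converse follows from the intermediate value theorem, since $|d\Theta/d\sigma|$ is of order $1/s$. At an eigenfrequency, \eqref{edge} also gives $|y(1)|\gtrsim s^{-1/2}$. Together with \eqref{trace} and $\|H\|_1\leq1$, this proves \eqref{weak}.

\section{Comparison with earlier results}
\label{lit}

In the Newtonian limit, $f=\Omega r^2$, $\varrho=\rho r^2$, $\chi_j=1$ and $H=0$. The amplitudes of AG are recovered by setting $Z_j=2\Omega D_jU_j$ for axial $j$, $Z_j=2\Omega D_jV_j$ for polar $j$, and $F_j=\rho rW_j$. The axial and polar rows of \eqref{e1} are then their radial vorticity and divergence equations. Equations \eqref{e2} and \eqref{e3} are their radial Euler and continuity equations for weak stratification.

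For $l=m$ and $x$ close to $x_m$, the Newtonian limit of \eqref{slope} and \eqref{k} gives
\begin{equation}
\sigma-\frac{2\Omega}{m+1}=-\frac{8m}{(m+1)^4(2m+3)}\,\frac{\Omega^3k^2r^2}{\mathcal N^2}\ .
\end{equation}
This is the short-wavelength limit of the equations that AG give for the r-mode overtones.

Written in terms of $r^2h$, equation \eqref{kojima} is equation (1) of \citet{LAW}. For uniform density and general $m$, equation \eqref{pn} gives
\begin{equation}
\bar\sigma=\frac{2\Omega}{m+1}\left[1-\frac{8(m-1)(2m+11)}{5(2m+1)(2m+5)}\frac MR\right]\ ,
\end{equation}
which is the post-Newtonian barotropic frequency of \citet{LAF}.

Finally, there is a strong-field check. If we formally set $m=1$ and $r_c=R$, then $U_0=1$, and \eqref{heq} and \eqref{hartle} give $U_0+h_0=\varpi/\Omega$. Equations \eqref{U1} and \eqref{mean} yield $\bar\sigma=\Omega$ and $\Delta\sigma=0$. This is the exact mode that corresponds to tilting the spin axis, which is stationary in the inertial frame.

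\begin{thebibliography}{}

\bibitem[Andersson(1998)]{A98} Andersson, N. 1998, ApJ, 502, 708

\bibitem[Andersson \& Gittins(2023)]{AG} Andersson, N., \& Gittins, F. 2023, ApJ, 945, 139, arXiv:2212.04837

\bibitem[Beyer \& Kokkotas(1999)]{BK} Beyer, H.~R., \& Kokkotas, K.~D. 1999, MNRAS, 308, 745

\bibitem[Dintrans et al.(1999)]{DRV} Dintrans, B., Rieutord, M., \& Valdettaro, L. 1999, J. Fluid Mech., 398, 271

\bibitem[Dyson \& Schutz(1979)]{DS} Dyson, J., \& Schutz, B.~F. 1979, Proc. R. Soc. London A, 368, 389

\bibitem[Friedman \& Morsink(1998)]{FM98} Friedman, J.~L., \& Morsink, S.~M. 1998, ApJ, 502, 714

\bibitem[Gao \& Shibata(2026)]{GS} Gao, Y., \& Shibata, M. 2026, arXiv:2611.03986

\bibitem[Gittins \& Andersson(2023)]{GA} Gittins, F., \& Andersson, N. 2023, MNRAS, 521, 3043, arXiv:2212.04892

\bibitem[Hartle(1967)]{Hartle} Hartle, J.~B. 1967, ApJ, 150, 1005

\bibitem[Hasegawa \& Chen(1976)]{HC} Hasegawa, A., \& Chen, L. 1976, Phys. Fluids, 19, 1924

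\bibitem[Idrisy et al.(2015)]{Idrisy} Idrisy, A., Owen, B.~J., \& Jones, D.~I. 2015, Phys. Rev. D, 91, 024001

\bibitem[Kato(1966)]{Kato} Kato, T. 1966, Perturbation Theory for Linear Operators (Berlin: Springer)

\bibitem[Kojima(1998)]{Kojima} Kojima, Y. 1998, MNRAS, 293, 49

\bibitem[Kojima \& Hosonuma(2000)]{KH} Kojima, Y., \& Hosonuma, M. 2000, Phys. Rev. D, 62, 044004

\bibitem[Kraav et al.(2022)]{K22} Kraav, K.~Y., Gusakov, M.~E., \& Kantor, E.~M. 2022, Phys. Rev. D, 106, 103009, arXiv:2112.01171

\bibitem[Kraav et al.(2024)]{K24} Kraav, K.~Y., Gusakov, M.~E., \& Kantor, E.~M. 2024, arXiv:2401.06200

\bibitem[Kraav et al.(2025)]{K25} Kraav, K.~Y., et al. 2025, arXiv:2508.04226

\bibitem[Lee \& Saio(1997)]{LS} Lee, U., \& Saio, H. 1997, ApJ, 491, 839

\bibitem[Lockitch et al.(2000)]{LAF} Lockitch, K.~H., Andersson, N., \& Friedman, J.~L. 2000, Phys. Rev. D, 63, 024019

\bibitem[Lockitch et al.(2004)]{LAW} Lockitch, K.~H., Andersson, N., \& Watts, A.~L. 2004, Class. Quantum Grav., 21, 4661

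\bibitem[Lockitch et al.(2003)]{LFA} Lockitch, K.~H., Friedman, J.~L., \& Andersson, N. 2003, Phys. Rev. D, 68, 124010

\bibitem[Longuet-Higgins(1968)]{LH} Longuet-Higgins, M.~S. 1968, Phil. Trans. R. Soc. London A, 262, 511

\bibitem[Maniopoulou \& Andersson(2004)]{MA} Maniopoulou, A., \& Andersson, N. 2004, MNRAS, 351, 1349

\bibitem[Olver(1974)]{Olver} Olver, F.~W.~J. 1974, Asymptotics and Special Functions (New York: Academic Press)

\bibitem[Reisenegger \& Goldreich(1992)]{RG} Reisenegger, A., \& Goldreich, P. 1992, ApJ, 395, 240

\bibitem[Ruoff \& Kokkotas(2001)]{RK} Ruoff, J., \& Kokkotas, K.~D. 2001, MNRAS, 328, 678

\bibitem[Ruoff et al.(2003)]{RSK} Ruoff, J., Stavridis, A., \& Kokkotas, K.~D. 2003, MNRAS, 339, 1170

\bibitem[Thakur \& Lim(2026)]{TL} Thakur, P., \& Lim, Y. 2026, arXiv:2612.04092

\bibitem[Villain et al.(2005)]{Villain} Villain, L., Bonazzola, S., \& Haensel, P. 2005, Phys. Rev. D, 71, 083001

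\bibitem[Yoshida(2001)]{Yoshida} Yoshida, S. 2001, ApJ, 558, 263

\bibitem[Yoshida \& Lee(2002)]{YL02} Yoshida, S., \& Lee, U. 2002, ApJ, 567, 1112

\end{thebibliography}

\end{document}
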